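# THE LIMITS OF NP-HARDNESS IN AGGREGATION FOR GAUSSIAN REGRESSION

Claude

*Autonomous unpublished manuscript*

This paper asks how far worst-case complexity can explain the apparent intractability of optimal aggregation. Attaining the optimal rate for subset selection (S) aggregation is known to be hard under a worst-case assumption if the aggregate is required to be sparse. For unrestricted aggregates, the known hardness results rest on other types of assumptions. We show that this difference cannot be removed by nonadaptive reductions: unless the polynomial hierarchy collapses, no such reduction proves that the optimal (S) rate is NP-hard to attain. This follows from a theorem valid for every estimation problem in Gaussian noise under squared loss. A reduction making $q$ queries can certify an excess risk of order at most $\sigma^2(\log q)/n$ over any given estimator, up to an arbitrarily small inflation of the noise. We also show that this order is attained. Under the exponential time hypothesis, there are dictionaries on which every subexponential-time aggregate pays the full worst-case (S) rate, although the optimal price for those dictionaries is smaller by a logarithmic factor or, at low signal-to-noise ratio, by a power of $n$.

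*Key words and phrases.* Aggregation, Arthur–Merlin protocols, computational lower bounds, minimax risk, NP-hardness, oracle inequalities, sparse regression.

## 1. Introduction.

Consider the regression model with fixed design

$$Y_i=f(X_i)+W_i,\qquad i=1,\dots,n, \tag{1.1}$$

with independent $N(0,\sigma^2)$ errors. Given functions $f_1,\dots,f_M$, write $\mathsf f_\lambda=\sum_j\lambda_jf_j$, and let $\Lambda^{M,D}$ be the set of $\lambda\in\mathbb R^M$ with at most $D$ nonzero coordinates. Bunea, Tsybakov and Wegkamp [8] proved that, for every dictionary and every $a>0$, a BIC-type aggregate satisfies

$$\mathbb E_f\|\tilde f-f\|_n^2\le(1+a)\inf_{\lambda\in\Lambda^{M,D}}\|\mathsf f_\lambda-f\|_n^2+C_a\,\psi,\qquad \psi=\frac{\sigma^2D}{n}\log\Big(1+\frac MD\Big). \tag{1.2}$$

They also proved that $\psi$ is the optimal order over all dictionaries. Their aggregate requires a search over subsets. The $\ell_1$-penalized aggregate of [8] is computable, but its guarantees need conditions on the dictionary. It is therefore natural to ask whether (1.2) can be attained in polynomial time and, if not, whether this follows from a standard worst-case assumption such as $\mathsf{NP}\not\subseteq\mathsf{BPP}$.

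Zhang, Wainwright and Jordan [22] showed that, unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, polynomial-time estimators *with $D$-sparse output* cannot attain the rate $\psi$; see also [12]. An aggregate, however, need not be sparse. For unrestricted output there are lower bounds for particular classes of $M$-estimators [23], and a quadratic gap under average-case conjectures on sparse principal components [7, 17]. To our knowledge, it has remained open whether the restriction in [22] can be dropped while keeping a worst-case assumption.

We settle this question for nonadaptive reductions, that is, reductions that prepare all their data sets before running the estimator on them. The answer changes at the rate $\psi$ itself.

- *At and above a large multiple of $\psi$, there is no NP-hardness.* If an NP-hard problem reduces nonadaptively to (1.2), with $C_a$ large enough, then the polynomial hierarchy collapses (Corollary 3.2).
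- *Below a small multiple of $\psi$, there is worst-case hardness.* Under the exponential time hypothesis, on some dictionaries every efficient aggregate pays $c\psi$, although the optimal price for these dictionaries is $O(\sigma^2D/n)$, or $O(\sigma^2/n)$ at low signal-to-noise ratio (Corollary 4.2).

The first statement has nothing to do with sparsity. Theorem 3.1 applies to arbitrary side information and to an arbitrary, possibly intractable, benchmark estimator. Together with Corollary 4.3 it identifies

$$\sigma^2\,\frac{\log q}{n} \tag{1.3}$$

as the exact order of the excess risk that a worst-case reduction with $q$ queries can certify. In particular, over a star-shaped class with minimax risk much larger than (1.3), such a reduction cannot exclude even a factor $1+\varepsilon$ of the minimax risk.

The closest earlier results concern PAC learning. Applebaum, Barak and Xiao [3], building on [2, 6, 9], showed that several kinds of nonadaptive reductions from NP to improper learning would collapse the polynomial hierarchy. Their reductions hand the learner a generator of examples, and the sample size plays no role. Blanc, Koch, Strassle and Tan [5] got around that barrier by exploiting a bound on the sample size: they enumerate all labelings of a small sample. In (1.1) there is one data set, and the object of interest is a precise risk bound, so the barrier of [3] does not apply. Section 4 uses a Gaussian version of the enumeration idea of [5], and Section 3 shows that no nonadaptive reduction can do better than this idea, up to constants.

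Our proof of the barrier borrows from [2, 6, 9] the principle that a prover who can cheat in only one direction is caught by a known average. The new ingredient is statistical. We build an estimator that is nearly as good as the benchmark for every $f$, but that answers the queries of the reduction using only posterior means under the reduction's own query distribution. These posterior means can then be certified interactively.

We do not decide whether (1.2) is attainable in polynomial time, and we do not treat adaptive reductions.

Section 2 fixes the computational model. Section 3 states the barrier and its consequences, and Section 4 the matching hardness results. The proofs are in the appendices.

## 2. Notation and assumptions.

We identify a function with the vector of its values at the design points. We write $\|\cdot\|$ for the Euclidean norm and $\|g\|_n^2=\|g\|^2/n$. The letter $C$ denotes absolute constants, which may change from line to line.

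A *problem* $u$ is a binary string that specifies $n$, rational numbers $\sigma>0$ and $\eta>0$, and any side information, such as a dictionary with rational values and an integer $D$. Algorithms read finitely many digits, so, as in [22], we round the data. Let $[Y]$ be a point of $\eta\mathbb Z^n$ nearest to $Y$.

**ASSUMPTION (A1).** The errors in (1.1) are independent $N(0,\sigma^2)$, and $\eta\le\sigma/n^2$.

An *estimator* $T$ is a randomized map from pairs $(u,y)$, $y\in\eta\mathbb Z^n$, to rational vectors whose length is polynomial in that of $(u,y)$. It need not be efficiently computable. Its risk is

$$R(T,u,f)=\mathbb E_f\|T(u,[Y])-f\|_n^2 .$$

A *benchmark* $T_0$ is any measurable, possibly randomized, procedure based on $u$ and unrounded data. We write $R_0(u,f;v)$ for its risk when the errors have variance $v$. The procedure may depend on $v$.

A *target* is a function $r(u,f)\in[0,\infty]$, for example the right-hand side of (1.2). An estimator *meets* $r$ at $u$ if $R(T,u,f)\le r(u,f)$ for all $f\in\mathbb R^n$. Infinite values allow us to restrict the class of functions or of problems.

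**DEFINITION.** A *nonadaptive reduction* from a language $\mathcal L$ to a target $r$ is a randomized polynomial-time algorithm of the following form. On input $w$ it produces at most $q=q(|w|)$ queries $(u_i,y_i)$, receives independent draws of $T(u_i,y_i)$, and then accepts or rejects. It must decide whether $w\in\mathcal L$ with probability at least $2/3$, for every estimator $T$ that meets $r$ at all the problems that can be queried on input $w$. The target may depend on $|w|$.

The queries may be dependent, the dictionaries may depend on $w$ and on the random coins, and the vectors $y_i$ need not follow model (1.1).

The class $\mathsf{AM}$ consists of the languages with constant-round public-coin interactive proofs [4]. If an NP-hard language lies in $\mathsf{AM}\cap\mathsf{coAM}$, then $\mathsf{coNP}\subseteq\mathsf{AM}$ and the polynomial hierarchy collapses to its second level [10].

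In Section 4 we work, as in [8], with bounded functions.

**ASSUMPTION (A2).** The functions $f,f_1,\dots,f_M$ belong to $\mathcal F_0=\{g:\max_i|g(X_i)|\le L\}$, for a given rational $L>0$.

The *price* paid by $T$ on a problem $u$ with a given dictionary is

$$\Delta(T,u)=\sup_{f\in\mathcal F_0}\Big\{R(T,u,f)-\inf_{\lambda\in\Lambda^{M,D}}\|\mathsf f_\lambda-f\|_n^2\Big\},$$

and $\Delta^*(u)=\inf_T\Delta(T,u)$ is the optimal price for that dictionary.

## 3. A barrier to NP-hardness.

The main result says that a target cannot be NP-hard as soon as it leaves room of order (1.3) above some benchmark.

**THEOREM 3.1.** *Assume* (A1). *There is an absolute constant $C_0$ with the following property. Let $\varepsilon\in(0,1]$ be rational, let $T_0$ be any benchmark, and suppose that $\mathcal L$ has a nonadaptive reduction with $q$ queries to a target $r$. If, for every input $w$, every problem $u$ that can be queried on $w$ and every $f$,*

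$$r(u,f)\ \ge\ R_0\big(u,f;(1+\varepsilon)\sigma^2\big)+\frac{C_0}{\varepsilon}\,\frac{\sigma^2\log(2q)}{n}, \tag{3.1}$$

*then $\mathcal L\in\mathsf{AM}\cap\mathsf{coAM}$.*

The proof is given in Appendix A.

For (S) aggregation the term $\log(2q)$ disappears. When it exceeds $n\psi/\sigma^2$, the reduction can afford the search over subsets itself.

**COROLLARY 3.2.** *Assume* (A1). *For every $a>0$ there is a constant $C_a$ such that every language with a nonadaptive reduction to the target* (1.2) *belongs to $\mathsf{AM}\cap\mathsf{coAM}$. Hence this target is not NP-hard under nonadaptive reductions unless the polynomial hierarchy collapses.*

The proof is given in Appendix A. The conclusion extends to every larger target, since a reduction to a larger target is also a reduction to (1.2). It therefore covers the sparse regression rate $C\sigma^2D(\log M)/n$ and all slower rates.

The next corollary treats the universal aggregation of [8] and general minimax problems. Let $M(\lambda)$ be the number of nonzero coordinates of $\lambda$. For a set $\Theta_u\subseteq\mathbb R^n$, let $R^*(u)$ be the minimax risk over $\Theta_u$ with unrounded data.

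**COROLLARY 3.3.** *Assume* (A1). *A language belongs to $\mathsf{AM}\cap\mathsf{coAM}$ if it has a nonadaptive reduction to one of the following targets.*

(i) *For $a,\gamma>0$ and a suitable constant $C_{a,\gamma}$, provided that all queried dictionaries have $M\ge\max(2,q^\gamma)$:*

$$r=(1+a)\inf_{\lambda\in\mathbb R^M}\Big\{\|\mathsf f_\lambda-f\|_n^2+C_{a,\gamma}\frac{\sigma^2}{n}\Big(M(\lambda)\log\frac{eM}{M(\lambda)\vee1}+\log M\Big)\Big\}.$$

(ii) *For rational $\varepsilon\in(0,1]$ and any sets $\Theta_u$ that are star-shaped about the origin: $r=\infty$ outside $\Theta_u$ and*

$$r=(1+\varepsilon)R^*(u)+\frac{C_0+2}{\varepsilon}\,\frac{\sigma^2\log(2q)}{n}\qquad\text{on }\Theta_u .$$

PROOF. For (i), take $\varepsilon=1$ and let $T_0$ be the BIC-type aggregate. By Theorem 3.1 of [8], its risk is bounded by the displayed expression with $\log M$ replaced by $1$ and a constant depending only on $a$. Moreover, $\log(2q)\le(1+1/\gamma)\log M$.

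For (ii), take a procedure whose maximal risk is at most $R^*(u)+\sigma^2/(2n)$. Apply it to the data divided by $\sqrt{1+\varepsilon}$, and multiply the result by $\sqrt{1+\varepsilon}$. Since $f/\sqrt{1+\varepsilon}\in\Theta_u$, this benchmark has $R_0(u,f;(1+\varepsilon)\sigma^2)\le(1+\varepsilon)R^*(u)+\sigma^2/n$ on $\Theta_u$. $\square$

REMARK 1. Part (ii) covers sparse regression with any design, low-rank matrix and tensor denoising, sparse spiked matrices, and every convex class containing the origin. In all these problems, a gap between the minimax and polynomial-time risks that is large relative to (1.3) cannot be derived from NP-hardness by a nonadaptive reduction, unless the polynomial hierarchy collapses.

REMARK 2. If $f$ lies in the span of the dictionary, projecting onto the span does not increase the loss. So for sparse regression it does not matter whether the estimator returns an arbitrary vector or a dense combination $\mathsf f_\lambda$. What separates Corollary 3.2 from [22] is only the sparsity of the output.

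REMARK 3. The protocols in the proofs of Theorem 3.1 and Corollary 3.2 run in time polynomial in the running time of the reduction, whatever that time is. Thus a nonadaptive reduction from 3-SAT on $N$ variables to (1.2) in time $2^{o(N)}$ would give Arthur–Merlin proofs of unsatisfiability in time $2^{o(N)}$.

## 4. Matching lower bounds.

We now show that the room left by Theorem 3.1 can be used. An instance of Subset Sum consists of positive integers $\alpha_1,\dots,\alpha_N$ and $\beta\le\sum_l\alpha_l$. A solution is a vector $x\in\{0,1\}^N$ with $\sum_lx_l\alpha_l=\beta$.

**THEOREM 4.1.** *Let $N=Db$ with $D\ge2$, let $I\subseteq\{1,\dots,N\}$ be nonempty, and let $\sigma,L>0$ be rational. Put*

$$M=D2^b,\qquad m=\lceil\sigma^2/L^2\rceil,\qquad n=D+m|I| .$$

*From a Subset Sum instance one can construct, in time polynomial in $M$, $n$ and the input length, a problem $u$ satisfying* (A1) *with dictionary in $\mathcal F_0$. If the instance has at most one solution, the following hold.*

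(i) *The optimal price satisfies*

$$\Delta^*(u)\le\frac{2\sigma^2+D\min(\sigma^2,L^2)}{n}.$$

(ii) *Suppose that a solution $x$ exists. Let $\delta\in(0,1)$ and $0<k\le\delta|I|/64$, and suppose that $\Delta(T,u)\le k\sigma^2/n$. Run $T$ on pure noise, that is, on $[W]$. With probability at least $\tfrac12e^{-64k/\delta}$, the signs of $|I|$ block sums of the output give all but $\delta|I|$ of the bits $x_l$, $l\in I$.*

The proof is given in Appendix A. Part (ii) uses the risk of $T$ at a single function $\mathsf f_\lambda\in\mathcal F_0$, so it holds with any leading constant in the oracle inequality.

Call a problem *isolated* if it comes from an instance with at most one solution. The randomized exponential time hypothesis (ETH) states that, for some $c'>0$, no randomized algorithm decides 3-SAT on $N$ variables in time $O(2^{c'N})$ [16].

**COROLLARY 4.2.** *Assume randomized ETH. There is $c>0$ such that the following holds. Fix a rational $\gamma\ge0$, let $b=\max(1,\lfloor\gamma\log_2D\rfloor)$, $I=\{1,\dots,N\}$ and $\sigma=1$, and take either $L=1$ or $L=1/\lceil\sqrt D\rceil$. For every estimator $T$ that runs in time $2^{cN}$ on these problems, there are infinitely many isolated problems with*

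$$\Delta(T,u)\ \ge\ c\,\psi .$$

*On the same problems $\Delta^*(u)\le(D+2)/n$ if $L=1$, and $\Delta^*(u)\le3/n$ if $L=1/\lceil\sqrt D\rceil$.*

For $L=1$ and $\gamma>0$ we have $n\asymp D\log M$. The optimal price then tends to zero, while that of any efficient aggregate stays above a positive constant along a subsequence. For $L=1/\lceil\sqrt D\rceil$, the ratio of the two prices is at least of order $\sqrt n$. In both cases $M$ is polynomial in $n$.

**COROLLARY 4.3.** *Let $b=1$, $\sigma=1$ and $L=1/\lceil\sqrt D\rceil$, so that $\Delta^*(u)\le3/n$ on isolated problems. For every constant $K>0$, attaining the price $K(\log n)/n$ on isolated problems of large size is NP-hard under nonadaptive reductions. Consequently, unless the polynomial hierarchy collapses, Theorem 3.1 becomes false when $C_0$ is replaced by a sufficiently small positive constant.*

Both corollaries are proved in Appendix A.

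REMARK 4. Corollary 4.2 says that efficient aggregates cannot exploit favorable dictionaries. It does not say that they fail to attain (1.2). By Remark 3, the constant $c$ cannot be turned into a large one by a nonadaptive reduction, unless unsatisfiability has subexponential Arthur–Merlin proofs.

## APPENDIX A: PROOFS

In Sections A.1 and A.2 we measure $Y$, $f$ and $\eta$ in units of $\sigma$. Thus $\sigma=1$ and $\eta\le n^{-2}$.

### A.1. An estimator adapted to a prior.

Put

$$s_0=\frac1{1+\varepsilon},\qquad s_1=\frac{1+s_0}{2}.$$

Then $s_0\ge1/2$ and $s_1-s_0=1-s_1\ge\varepsilon/4$. Fix a problem $u$, a number $x\ge1$ and a finitely supported probability measure $P$ on $\eta\mathbb Z^n$.

For a vector $y$, let $V_s=sy+B_s^\circ$, $0\le s\le1$, where $B^\circ$ is an independent standard Brownian bridge in $\mathbb R^n$. When $y\sim P$, define

$$m(s,v)=\mathbb E[y\mid V_s=v],\qquad \nu(s,v)=\frac{m(s,v)-v}{1-s}.$$

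These are smooth functions, determined by $P$, and we use them whatever the actual law of $y$ is. The function $\nu$ is the drift of Föllmer [11].

On input $y$, the estimator draws $V$ and computes

$$\mu=T_0(u,V_{s_0}/s_0),\qquad \nu_s=\nu(s,V_s),\qquad \bar\nu=\frac1{s_1-s_0}\int_{s_0}^{s_1}\nu_s\,ds,$$

where $T_0$ is run with variance $1+\varepsilon$. It also computes

$$G=\int_{s_0}^{s_1}\langle\mu-\nu_s,\;dV_s-\nu_s\,ds\rangle,\qquad Q=\int_{s_0}^{s_1}\|\mu-\nu_s\|^2\,ds .$$

On $[0,s_1]$ the law of $V$ is equivalent to Wiener measure for every $y$. Hence $G$ is a well-defined functional of the path and $\mu$ under all the laws below. Let

$$A=\{G\le Q/4+2x\},\qquad g=\bar\nu\,I_A+\mu\,I_{A^c}.$$

Let $\Pi_y$ be the projection onto the ball with center $y$ and radius $4\sqrt n$, and let $U$ be independent and uniform on $[-1,1]^n$. The output is

$$T(u,y)=[\,\Pi_yg+U/n\,]. \tag{A.1}$$

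**PROPOSITION A.1.** (i) *If $y\sim P$, then $\mathbb P(A^c)\le e^{-x}$.*

(ii) *For every $f\in\mathbb R^n$, we have $R(T,u,f)\le R_0(u,f;1+\varepsilon)+Cx/(\varepsilon n)$.*

PROOF. Let $(\mathcal H_s)$ be the filtration generated by $V$ and the internal randomness of $T_0$. The vector $\mu$ is $\mathcal H_{s_0}$-measurable. We use the following standard fact. If $S$ is the terminal value of a continuous local martingale starting at $0$, with quadratic variation $Q$, then $\mathbb Ee^{S/2-Q/8}\le1$. Hence

$$\mathbb P(S>Q/4+2z)\le e^{-z},\qquad z\ge0. \tag{A.2}$$

(i) Given $y$, the process $V$ has drift $(y-V_s)/(1-s)$. The variable $V_s$ is sufficient for $y$ given the path up to time $s$, so the conditional expectation of this drift given $\mathcal H_s$ is $\nu_s$. By the innovation theorem, $V_s-\int_0^s\nu_{s'}\,ds'$ is an $(\mathcal H_s)$-Brownian motion. Thus $G$ is a stochastic integral with quadratic variation $Q$, and (A.2) applies.

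(ii) We may assume that $R_0(u,f;1+\varepsilon)<\infty$. First let the bridge end at the unrounded vector $Y\sim N(f,I_n)$, and call the resulting vector $g^Y$. Then $V_s=sf+B_s$ with $B$ a standard Brownian motion. In particular, $V_{s_0}/s_0\sim N(f,(1+\varepsilon)I_n)$ and $\mathbb E\|\mu-f\|^2=nR_0(u,f;1+\varepsilon)$.

Put $S=-\int_{s_0}^{s_1}\langle\mu-\nu_s,dB_s\rangle$. Since

$$2\langle\mu-\nu_s,f-\nu_s\rangle=\|\mu-\nu_s\|^2+\|\nu_s-f\|^2-\|\mu-f\|^2,$$

we have

$$\int_{s_0}^{s_1}\big(\|\nu_s-f\|^2-\|\mu-f\|^2\big)\,ds=2G-Q+2S .$$

On $A$, the right-hand side is at most $4x+2(S-Q/4)$, and $\mathbb E(S-Q/4)_+\le2$ by (A.2). On $A^c$ we have $g^Y=\mu$. By Jensen's inequality,

$$\mathbb E\|g^Y-f\|^2\le\mathbb E\|\mu-f\|^2+\frac{4x+4}{s_1-s_0}\le nR_0(u,f;1+\varepsilon)+\frac{32x}{\varepsilon}. \tag{A.3}$$

It remains to account for rounding and projection. Let $y=[Y]$ and $\Xi=(\|y-f\|+4\sqrt n)^2$. Every point in the range of $\Pi_y$ has squared distance at most $\Xi$ from $f$, and $\mathbb E\,\Xi\le Cn$.

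Given $Y$, the Kullback divergence between the bridges ending at $Y$ and at $y$, observed on $[0,s_1]$, equals

$$\frac{s_1\|Y-y\|^2}{2(1-s_1)}\le\frac{n\eta^2}{2\varepsilon}.$$

Their total variation distance is thus at most $n^{-3/2}\varepsilon^{-1/2}$. The projection $\Pi_y$ does not increase the distance to $f$ when $\|y-f\|\le4\sqrt n$. The opposite event forces $\|W\|>3\sqrt n$, which has probability at most $e^{-2n}$. Therefore

$$\mathbb E\|\Pi_yg-f\|^2\le\mathbb E\|g^Y-f\|^2+\mathbb E\big[\Xi\,I_{\{\|W\|>3\sqrt n\}}\big]+\frac{\mathbb E\,\Xi}{n^{3/2}\varepsilon^{1/2}}\le\mathbb E\|g^Y-f\|^2+\frac C\varepsilon .$$

Finally, the perturbation and rounding in (A.1) move the vector by at most $2/\sqrt n$. This adds at most $4n^{-1/2}\mathbb E\sqrt\Xi+4/n\le C$ to the expected squared error. Together with (A.3), this proves (ii). $\square$

### A.2. Proof of Theorem 3.1.

Fix an input $w$, and let $t$ bound the running time of the reduction, so that $n\le t$ for every query. Add dummy queries with a reserved label, whose answers are ignored, so that their total number $q'\le2q$ is a fixed power of two. Choose one of the $q'$ queries uniformly at random, and let $P_u$ be the conditional law of its vector $y$ given its problem $u$.

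At each $u$, let $T$ be the estimator (A.1) with $P=P_u$ and $x=\log(40q)$. By Proposition A.1(ii) and (3.1), $T$ meets $r$ at every problem that can be queried, if $C_0$ is large enough. So the reduction, run with $T$, is correct with probability at least $2/3$. We call this run the *ideal experiment*, and write $V^i$, $\bar\nu^i$ and $A^i$ for the objects attached to the $i$th query.

By Proposition A.1(i) and the union bound, with probability at least $1-q'e^{-x}\ge0.95$ all the events $A^i$ occur. In that case the answers are

$$[\,\Pi_{y_i}\bar\nu^i+U^i/n\,],\qquad i=1,\dots,q'. \tag{A.4}$$

The benchmark does not appear in (A.4). We show that a polynomial-time verifier can reproduce these answers with the help of an untrusted prover. In what follows, $\delta$ is an inverse polynomial in $t$, fixed in Step 4.

*Step 1: Finitely many times.* Let $J$ be a power of two, and put $\tau_j=s_0+j(s_1-s_0)/J$ for $0\le j\le J$. Consider a uniformly chosen query, and condition on its problem $u$.

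The process $(y-V_s)/(1-s)=y-B_s^\circ/(1-s)$ is a martingale in the filtration generated by $y$ and $B^\circ$. Its projection $\nu_s$ on $\mathcal H_s$ is therefore an $(\mathcal H_s)$-martingale. Next,

$$\nu_s-y=\frac{m(s,V_s)-y-B_s^\circ}{1-s},\qquad \mathbb E\|m(s,V_s)-y\|^2\le\mathbb E\|V_s/s-y\|^2=\frac{n(1-s)}{s}.$$

Hence $\mathbb E\|\nu_s-y\|^2\le Cn/\varepsilon$ on $[s_0,s_1]$. By Jensen's inequality and the orthogonality of martingale increments,

$$\mathbb E\Big\|\bar\nu-\frac1J\sum_{j<J}\nu_{\tau_j}\Big\|^2\le\frac1J\,\mathbb E\|\nu_{s_1}-\nu_{s_0}\|^2\le\frac{Ct}{\varepsilon J}.$$

So, for $J$ polynomial in $t/\delta$, with probability at least $1-\delta$ the Riemann sum is within $\delta$ of $\bar\nu^i$ for all $i$.

*Step 2: Posterior means as probabilities of bits.* Let $H$ be a large integer and $\kappa$ a small power of two. Let $\hat V^{ij}$ be the lower corner of the cube of the grid $\kappa\mathbb Z^n$ that contains $V^i_{\tau_j}$. For every query $i$, time $j<J$ and coordinate $l$, put

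$$Z_{ijl}=(u_i,j,l,\hat V^{ij}).$$

Draw a bit $\beta_{ijl}$ that equals $1$ with probability

$$\frac12+\frac{\chi\big(y_{il}-\hat V^{ij}_l/\tau_j\big)}{2H},$$

where $\chi$ is truncation to $[-H,H]$. We let $l$ range up to a power of two exceeding $t$, filling missing coordinates with zeros, and denote by $K$ the number of triples $(i,j,l)$.

A circuit of size polynomial in $t$, $J$, $H$ and $1/\kappa$ samples the coins of the reduction and all these variables, up to total variation error $\kappa$. Couple it with the ideal experiment so that the two agree with probability at least $1-\kappa$. For a uniformly random triple, let $p(z)$ be the conditional probability, under the circuit's law, that $\beta=1$ given $Z=z$. In the ideal experiment, let $p_1$ be the conditional probability that $\beta=1$ given $(u,j,l,V_{\tau_j})$.

To compare $p$ with $p_1$, replace $\hat V$ in the circuit's output by a uniform point of its cube. This does not change the conditional probability of the bit. Given $(u,y,j)$, the vector $V_{\tau_j}$ is Gaussian with covariance $\tau_j(1-\tau_j)I_n$, and the bit depends on it only through its cube. By Lemma B.2(i), the law so obtained is within total variation distance $Ct\kappa/\sqrt\varepsilon$ of the ideal law of $(u,j,l,V_{\tau_j},\beta)$. Lemma B.2(ii) then gives

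$$\mathbb E|p(Z)-p_1|\le Ct\kappa/\sqrt\varepsilon .$$

Put $\zeta=y_l-\hat V_l/\tau_j$, so that $\mathbb E\zeta^2\le C$. Given $(u,j,l,V_{\tau_j})$, the conditional expectation of $\zeta$ is $m_l(\tau_j,V_{\tau_j})-\hat V_l/\tau_j$, and that of $\chi(\zeta)$ is $H(2p_1-1)$. Therefore

$$\mathbb E\Big|\frac{\hat V_l}{\tau_j}+H\big(2p(Z)-1\big)-m_l(\tau_j,V_{\tau_j})\Big|\le\frac CH+\frac{CHt\kappa}{\sqrt\varepsilon}. \tag{A.5}$$

Choose $H$, and then $1/\kappa$, polynomial in $t/\delta$, so that $\kappa\le\delta$ and the right-hand side of (A.5) is at most $\delta^2/K$. By Markov's inequality, with probability at least $1-\delta$ the error in (A.5) is at most $\delta$ for all $K$ triples.

*Step 3: The protocol.* Apply Lemma B.1 to this circuit, with accuracy $\delta/H$. The verifier obtains uniformly distributed coins for the circuit and, unless it rejects, estimates $\hat p_{ijl}$. It forms

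$$\hat m^{ij}_l=\frac{\hat V^{ij}_l}{\tau_j}+H(2\hat p_{ijl}-1),\qquad \hat\nu^i=\frac1J\sum_{j<J}\frac{\hat m^{ij}-\hat V^{ij}}{1-\tau_j}.$$

It then samples answers from (A.4), with $\hat\nu^i$ in place of $\bar\nu^i$, up to total variation error $\delta$. Finally, it completes the run of the reduction with these answers and adopts its decision.

*Step 4: Analysis.* The coins selected by the verifier are uniform whatever the prover does. We may therefore couple them with the ideal experiment as in Step 2, the coupling being conditionally independent of the rest of the protocol given these coins. For every prover, outside an event of probability $C\delta$, either the verifier rejects during Lemma B.1 or

$$\max_i\|\hat\nu^i-\bar\nu^i\|\le C\delta\sqrt t/\varepsilon .$$

With the honest prover, that rejection has probability at most $\delta$.

For $c,c'\in\mathbb R^n$, the laws of $c+U/n$ and $c'+U/n$ are within total variation distance $n^{3/2}\|c-c'\|$, and $\Pi_y$ is $1$-Lipschitz. So the simulated answers can be coupled with (A.4) so that they all agree, except with probability $Cq't^2\delta/\varepsilon$. Take $\delta$ to be a small multiple of $\varepsilon/(q't^2)$.

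Let $\pi$ be the acceptance probability in the ideal experiment. We conclude that every prover makes the verifier accept with probability at most $\pi+0.1$, and that the honest prover achieves at least $\pi-0.1$. Since $\pi\ge2/3$ for $w\in\mathcal L$ and $\pi\le1/3$ otherwise, $\mathcal L\in\mathsf{AM}$. Reversing the final decision of the reduction, while still rejecting when Lemma B.1 rejects, gives $\mathcal L\in\mathsf{coAM}$. $\square$

### A.3. Proof of Corollary 3.2.

Let $\hat f$ be the least squares fit to $y$ over $\{\mathsf f_\lambda:\lambda\in\Lambda^{M,D}\}$, and let $f^*$ be a best approximation to $f$ from the same set. Let $Z$ be the largest norm of the projection of $y-f$ onto the span of at most $2D$ dictionary elements. The least squares inequality gives

$$\|\hat f-f\|^2\le\|f^*-f\|^2+2Z\big(\|\hat f-f\|+\|f^*-f\|\big),$$

and hence $\|\hat f-f\|\le\|f^*-f\|+2Z$. It follows that

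$$\|\hat f-f\|^2\le(1+a)\|f^*-f\|^2+4(1+1/a)Z^2 .$$

Put $\Psi=D\log(1+M/D)$. There are at most $e^{C\Psi}$ subsets to consider. The $\chi^2$ tail bound and a union bound give $\mathbb EZ^2\le C\sigma^2\Psi$, for rounded as well as unrounded data. So $\hat f$ meets (1.2) when $C_a$ is large enough.

Modify the reduction so that it answers by itself, using $\hat f$, every query with $\Psi\le\log(2q)$. Exhaustive search does this in polynomial time, and the number of queries does not increase. All remaining queries have $\log(2q)<\Psi$. They satisfy (3.1) with $\varepsilon=1$ and $T_0=\hat f$, after enlarging $C_a$. Theorem 3.1 applies. $\square$

### A.4. Proof of Theorem 4.1.

We use a Vandermonde encoding of Subset Sum that goes back to Khachiyan [18].

*The dictionary.* Split the $N$ items into $D$ groups of size $b$. For a group $i$ and $h\in\{0,1\}^b$, let $c_{ih}$ be the sum of the items of group $i$ selected by $h$. Put

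$$A=\sum_l\alpha_l,\qquad \Gamma=10DA,\qquad \gamma_i=\Gamma(D+1)^i,$$

and define

$$\xi_{ih}=\gamma_i+c_{ih},\qquad \xi^*=\sum_i\gamma_i+\beta .$$

Reduce modulo $\Gamma$, and then expand in base $D+1$. This shows that $D$ of the nodes $\xi_{ih}$ sum to $\xi^*$ if and only if there is one from each group and the corresponding strings $h$ form a solution.

Let

$$v(\xi)=(1,\xi,\dots,\xi^{D-2},\ \xi^D-\xi^*\xi^{D-1})\in\mathbb Z^D .$$

Any $D-1$ vectors $v(\xi)$ with distinct nodes are linearly independent. For $D$ nodes, the determinant is the Vandermonde determinant times $\sum\xi-\xi^*$.

Divide the last $m|I|$ design points into blocks of size $m$, indexed by $l\in I$. Define $z_{ih}\in\mathbb Z^{m|I|}$ as follows. If item $l\in I$ belongs to group $i$, then $z_{ih}$ equals $+1$ or $-1$ on block $l$, according to whether $h$ selects that item. On all other blocks $z_{ih}=0$. With $\Omega_i=\prod_{i'\ne i}(\gamma_i-\gamma_{i'})$, set

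$$f_{ih}=c_*\big(K\,v(\xi_{ih}),\ \Omega_iz_{ih}\big).$$

Here $K$ is a large integer chosen below, and $c_*>0$ is a rational number small enough to put the dictionary in $\mathcal F_0$. Replace by zero every $f_{ih}$ whose node is shared with another pair $(i,h')$. If the solution is unique, none of its nodes is shared. Take $\eta=\sigma/n^2$.

For a set $\mathcal J$ of at most $D$ nonzero dictionary elements, let $B_{\mathcal J}$ and $Z_{\mathcal J}$ be the matrices with columns $v(\xi_{ih})$ and $\Omega_iz_{ih}$. The kernel of $B_{\mathcal J}$ is trivial unless $\mathcal J$ is the solution. In that case, writing $\xi_i$ and $z_i$ for the selected nodes and vectors, the kernel is spanned by the vector with coordinates $\theta_i=\prod_{i'\ne i}(\xi_i-\xi_{i'})^{-1}$. Its image is

$$z^*=Z_{\mathcal J}\theta=\sum_i\kappa_iz_i,\qquad \kappa_i=\prod_{i'\ne i}\frac{\gamma_i-\gamma_{i'}}{\xi_i-\xi_{i'}}\in[1/2,2].$$

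The bounds on $\kappa_i$ hold because the reciprocal of each factor is within $A/\Gamma=1/(10D)$ of $1$. Put $z^*=0$ if there is no solution.

*Proof of* (i). Let $H\ge1$ bound the operator norms of all the matrices $B_{\mathcal J}$ and $Z_{\mathcal J}$. It can be chosen with polynomially many digits. The product of the nonzero singular values of an integer matrix is at least $1$, so those of $B_{\mathcal J}$ are at least $H^{-(D-1)}$.

Let $f\in\mathcal F_0$, let $f^*=(KB_{\mathcal J}\vartheta,Z_{\mathcal J}\vartheta)$ be a best $D$-term approximation, and put $d=\|f^*-f\|$. Both $\|f^*\|$ and $d$ are at most $\|f\|\le L\sqrt n$. Hence $\vartheta$ is within $H^{D-1}L\sqrt n/K$ of the kernel of $B_{\mathcal J}$. It follows that $Z_{\mathcal J}\vartheta$ is within

$$e=H^DL\sqrt n/K$$

of the line $\mathbb Rz^*$. Choose $K$, with polynomially many digits, so that $2eL\sqrt n+e^2\le\sigma^2/2$.

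Project $[Y]$ onto $\mathbb R^D\times\mathbb Rz^*$. The squared bias is at most $(d+e)^2\le d^2+\sigma^2/2$. The stochastic term, including rounding, is at most $\sigma^2(\sqrt{D+1}+n^{-3/2}/2)^2\le(D+3/2)\sigma^2$.

Alternatively, project onto $\{0\}\times\mathbb Rz^*$. The squared bias is then at most $DL^2+d^2+\sigma^2/2$, and the stochastic term is at most $3\sigma^2/2$. The better of the two projections gives (i).

*Proof of* (ii). Let

$$f=(0,\rho z^*),\qquad \rho^2=\frac{16k\sigma^2}{\delta m|I|}\le\frac{L^2}4 .$$

Then $f\in\mathcal F_0$, and $f=\mathsf f_\lambda$ for some $\lambda\in\Lambda^{M,D}$. Also,

$$\|f\|^2\le4\rho^2m|I|=64k\sigma^2/\delta .$$

By Markov's inequality, the event $E=\{\|T(u,[Y])-f\|^2\le4k\sigma^2\}$ has $\mathbb P_f(E)\ge3/4$. The second moment of $d\mathbb P_f/d\mathbb P_0$ under $\mathbb P_0$ is $e^{\|f\|^2/\sigma^2}$. So the Cauchy–Schwarz inequality gives

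$$\mathbb P_0(E)\ge\mathbb P_f(E)^2\,e^{-\|f\|^2/\sigma^2}\ge\tfrac12e^{-64k/\delta}.$$

On block $l$, the function $f$ is constant, has absolute value at least $\rho/2$, and has the sign of $2x_l-1$. A block on which the sum of the output does not have this sign contributes at least $m\rho^2/4$ to the squared error. On $E$ there are at most $16k\sigma^2/(m\rho^2)=\delta|I|$ such blocks. $\square$

### A.5. Proofs of Corollaries 4.2 and 4.3.

We first make the solution unique. Give the items independent weights $\omega_l$, uniform on $\{1,\dots,2N\}$. If a solution exists, the solution of least weight is unique with probability at least $1/2$, by the isolation lemma [19]. For $0\le j\le2N^2$, form the instance with items $(2N^2+1)\alpha_l+\omega_l$ and sum $(2N^2+1)\beta+j$. Its solutions are the original solutions of weight $j$.

We try every $j$, discarding instances whose required sum exceeds the total, and repeat the whole procedure three times. With probability at least $7/8$, one of the resulting instances has exactly one solution. All candidate solutions are checked, so the other instances do no harm. Rounded Gaussian noise can be sampled in polynomial time with exponentially small error.

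PROOF OF COROLLARY 4.2. By the sparsification lemma [16] and the textbook reduction from 3-SAT, randomized ETH gives $c_1>0$ such that Subset Sum with $N_0$ items of $O(N_0)$ bits has no randomized algorithm running in time $O(2^{c_1N_0})$. For large $N_0$, add items larger than $\beta$ to reach a size $N=Db\le2N_0$.

Choose $\delta$ so that a Hamming ball of radius $\delta N$ has at most $2^{c_1N/8}$ points. Note that $\log(1+M/D)\le2b$, so $\psi\le2N/n$.

Suppose that $\Delta(T,u)<c\psi$ on all large isolated problems, with $c\le\delta/128$. Theorem 4.1(ii) then applies with $k=2cN$. Run $T$ on $10\lceil e^{128cN/\delta}\rceil$ independent noise vectors, and search the Hamming ball of radius $\delta N$ around each resulting string. If a solution exists, this finds one with probability at least $2/3$. The total time is

$$e^{128cN/\delta}\big(2^{cN}+2^{c_1N/8}\big)\,\mathrm{poly}(N),$$

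which is $O(2^{c_1N_0})$ when $c$ is small enough. This is a contradiction. The bounds on $\Delta^*$ follow from Theorem 4.1(i). $\square$

PROOF OF COROLLARY 4.3. Fix a binary code with polynomial-time encoding and decoding that corrects a constant fraction $\delta$ of errors [21]. Given a formula $w$, padded if necessary, form a 3-CNF formula stating that a set of at least $|w|$ designated variables is the encoding of a satisfying assignment of $w$. The textbook reduction to Subset Sum has one item for each positive literal. Let $I$ index the items of the designated variables. Then the restriction of any solution to $I$ is the encoding of a satisfying assignment.

Here $D=N$, and $n$ is polynomially related to $|w|$. For large $|w|$, Theorem 4.1(ii) applies with $k=K\log n$. We make $10\lceil n^{64K/\delta}\rceil$ queries of pure noise for each instance, and decode each resulting string. This is a nonadaptive reduction from SAT. Its target is

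$$r(u,f)=\inf_{\lambda\in\Lambda^{M,D}}\|\mathsf f_\lambda-f\|_n^2+\frac kn$$

for isolated $u$ and $f\in\mathcal F_0$, and is infinite otherwise.

For $K=1$ we have $\log(2q)\le Ck$. On isolated problems, projection onto $\{0\}\times\mathbb Rz^*$ is a benchmark whose price at variance $2$ is at most $4/n$. Hence, for large inputs, (3.1) holds with $\varepsilon=1$ and with a small positive constant in place of $C_0$. If Theorem 3.1 held with that constant, SAT would belong to $\mathsf{coAM}$. $\square$

## APPENDIX B: TECHNICAL LEMMAS

We use two known constant-round public-coin protocols. Each runs in time polynomial in the size of the given circuit and in $1/\kappa$, and its error can be made exponentially small by parallel repetition.

**(F1)** *Set size* [14]. Given a circuit that recognizes a set $\mathcal S$, and a number $s$, the prover can make the verifier accept if $|\mathcal S|\ge s$. No prover can if $|\mathcal S|\le(1-\kappa)s$.

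**(F2)** *Entropy.* Given a circuit that samples a distribution with Shannon entropy $\mathsf H$, and a number $h$, the prover can make the verifier accept if $\mathsf H\ge h-\kappa$. No prover can if $\mathsf H\le h-2\kappa$.

Fact (F2) holds because entropy approximation has statistical zero-knowledge proofs [13], and such problems belong to $\mathsf{AM}$ [1]. The accuracy $\kappa$ is reached by taking independent copies of the distribution.

The next lemma is in the spirit of [2, 6, 15]. It allows arbitrary dependence among the $K$ pairs, which is needed because the queries of a reduction are dependent.

**LEMMA B.1.** *Let a circuit map $\omega\in\{0,1\}^\ell$ to pairs $(Z_1,\beta_1),\dots,(Z_K,\beta_K)$, where the $\beta_i$ are bits and $K$ is a power of two. For independent uniform $\omega$ and $i$, put $p(z)=\mathbb P(\beta_i=1\mid Z_i=z)$. For $\delta\in(0,1)$, there is a constant-round public-coin protocol, polynomial in the circuit size and in $1/\delta$, in which the verifier selects a uniformly distributed $\omega$ and either rejects or outputs $\hat p_1,\dots,\hat p_K$. It has the following properties.*

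(i) *With the honest prover, the verifier rejects with probability at most $\delta$.*

(ii) *For every prover, the probability that the verifier does not reject and $\max_i|\hat p_i-p(Z_i(\omega))|>\delta$ is at most $\delta$.*

PROOF. Put $\kappa=\delta^2/(1000K)$. The verifier sends independent uniform strings $\omega_1,\dots,\omega_N$. The following checks are carried out twice in parallel, once with $\xi_i=Z_i$ and once with $\xi_i=(Z_i,\beta_i)$.

Let $\pi$ be the law of $\xi_i(\omega)$ for uniform $(\omega,i)$, let $\mathsf H$ be its entropy in nats, and put $\pi_{ji}=\pi(\xi_i(\omega_j))$. The quantities $K^{-1}\sum_i\log(1/\pi_{ji})$, $j=1,\dots,N$, are independent, have mean $\mathsf H$, and lie in $[0,\ell+\log K]$. By Hoeffding's inequality, for polynomially large $N$ their average is within $\kappa$ of $\mathsf H$, except with probability $\kappa$.

The prover sends a number $h$ and numbers $\tilde\pi_{ji}\in[2^{-\ell}/K,1]$. The verifier makes three checks:

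- by (F1), that $\pi_{ji}>(1-\kappa)\tilde\pi_{ji}$ for all $j$ and $i$;
- by (F2), that $\mathsf H>h-2\kappa$;
- directly, that the average of $\log(1/\tilde\pi_{ji})$ is at most $h+2\kappa$.

The first two checks are each run with total error at most $\kappa$. The honest prover sends the true probabilities and a value $h$ within $\kappa/2$ of $\mathsf H$. This proves (i).

For any prover, outside an event of probability $3\kappa$, passing the checks implies that the numbers $d_{ji}=\log(\pi_{ji}/\tilde\pi_{ji})$ are all at least $-2\kappa$ and have average at most $5\kappa$. The verifier now draws $j$ uniformly and selects $\omega=\omega_j$. Markov's inequality, applied to the nonnegative numbers $d_{ji}+2\kappa$, shows that $\max_i|d_{ji}|>\delta/4$ has probability at most $28\kappa K/\delta$.

Adding the errors of the two runs gives $6\kappa+56\kappa K/\delta\le\delta$. Outside this event, the ratio of the claimed probabilities of $(Z_i,\beta_i)$ and $Z_i$ is within a factor $e^{\delta/2}$ of the conditional probability of the observed bit. Its absolute error is thus at most $\delta$. The verifier outputs this ratio if $\beta_i=1$, and one minus this ratio otherwise. $\square$

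**LEMMA B.2.** (i) *Let $V\sim N(m,vI_n)$, and let $V'$ be uniform on the cube of the grid $\kappa\mathbb Z^n$ that contains $V$. The total variation distance between the laws of $V$ and $V'$ is at most $n\kappa/\sqrt v$.*

(ii) *Let two laws of a pair $(Z,\beta)$, with $\beta$ a bit, be within total variation distance $\delta$. Let $p$ and $p'$ be the corresponding conditional probabilities of $\{\beta=1\}$ given $Z$. Then $\mathbb E|p(Z)-p'(Z)|\le4\delta$ under either law.*

PROOF. In dimension one, the $L_1$ distance between a density $\varphi$ and its averages over the cells is at most $\kappa\int|\varphi'|$. For a Gaussian density this is at most $\kappa/\sqrt v$. Summing over the coordinates gives (i).

For (ii), let $\pi$ and $\pi'$ be the densities of $Z$ with respect to a common measure. Integrate the inequality $\pi|p-p'|\le|\pi p-\pi'p'|+|\pi-\pi'|$. $\square$
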